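# Finite-sample inference and sharp identification in dynamic games with unrestricted equilibrium selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask what can be learned about the payoffs of a dynamic discrete game when any perfect public equilibrium may be played, including collusive equilibria and equilibria driven by unobserved sunspots. We construct confidence regions that are valid at every sample size and maximally consistent against stationary data. Our main theorem determines which parameter values can be rejected, and with how much data, when observed play is Markov and the discount factor $\beta$ is close to one. Apart from boundary cases, there are three possibilities. A value that violates individual rationality is rejected with $O(1/(1-\beta))$ observations. A value that satisfies it, but violates a stronger bound that we call the concealed minmax, takes $\exp\{\Theta(1/(1-\beta))\}$ observations. At any other value, some equilibrium reproduces the law of the data exactly. This characterizes the sharp identified set in the patient limit. With logit shocks, the bound implies that the usual Markov estimating equations hold up to second order in the strength of strategic interaction, at every discount factor. With normal shocks, nothing beyond individual rationality is identified in the limit.

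*Keywords*: Incomplete models, dynamic games, multiple equilibria, finite-sample inference, sharp identification, folk theorem.

*JEL codes*: C12, C57, C73

## Introduction

Dynamic games are incomplete models: a single parameter value is compatible with many laws of play. Empirical work, following Ericson and Pakes (1995), Aguirregabiria and Mira (2007) and Bajari, Benkard and Levin (2007), usually completes the model by assuming that one Markov perfect equilibrium generates the data. This rules out history-dependent punishments and switches between equilibria. The folk theorem suggests that little would survive without the assumption. This paper determines what does.

Our starting point is Li and Henry (2022). For static incomplete models, they give a test with exact finite-sample size under arbitrarily dependent equilibrium selection. They also show that it is consistent against every infinitely exchangeable process that any valid test consistently rejects. Their framework needs a support restriction for each observation and covariates independent of all latent variables. Both fail in a dynamic game, where states depend on past shocks and current choices depend on which equilibrium will be played later. Their theory also leaves open how much data a rejection requires.

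We first obtain dynamic counterparts of their two guarantees: a test that is valid in finite samples under every perfect public equilibrium, and maximally consistent among stationary processes. We then characterize what any valid test can achieve when observed play is Markov.

The characterization rests on the fact that private shocks put every action on the equilibrium path. Punishments are therefore sometimes carried out, and they must be consistent with the law of the data. This limits their severity, and guarantees each player a *concealed minmax* value, which can be much higher than the ordinary minmax. We prove that it is the only restriction that remains with patient players. We also prove that exploiting it takes a sample exponentially large in $1/(1-\beta)$. Shorter samples can test only ordinary individual rationality.

The closest work bounds parameters without selecting an equilibrium. Abito and Chen (2021, 2023) use bounds on equilibrium continuation payoffs. Szydłowski (2022) builds likelihood-based confidence sets for two-player repeated games with non-Markov strategies. Lee and Stewart (2016) study identification from best responses in repeated games. Within the Markov class, Otsu and Pesendorfer (2023) survey testing and estimation under multiplicity, and Hara, Ito and Koh (2022) relax the information structure. To our knowledge, the concealed minmax, the resulting sharp identified set and the sample-size bounds are new.

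The proofs borrow from repeated games. We use self-generation (Abreu, Pearce and Stacchetti, 1990), transfers along hyperplanes (Fudenberg, Levine and Maskin, 1994), and block constructions for stochastic games (Fudenberg and Yamamoto, 2011; Hörner, Sugaya, Takahashi and Vieille, 2011). Those papers implement a payoff vector. We must implement the entire law of play, which produces a different threshold. Information-theoretic bounds on equilibrium payoffs appear in Gossner (2011) and Sugaya and Wolitzky (2023), where the observers are the players. Here the observer is the econometrician.

#### Notation and preliminaries

A *profile* $\sigma=(\sigma_j)_j$ consists of one fully mixed action per player, and $\sigma(a):=\prod_j\sigma_j(a_j)$. Functions of actions are extended to mixed actions by expectation, as in $F(a_j,\sigma_{-j})$. For a transition kernel $q$, we write $qb(x,a):=\sum_{x'}q(x'|x,a)b(x')$. The unit vector with index $y$ is $\mathbf 1_y$, the Euclidean norm is $\|\cdot\|$, and relative entropy is $\mathrm{KL}$. Vector inequalities are componentwise. Positive constants $c,C$ may change from line to line and never depend on $\beta$ or the sample size.

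#### Overview

Section 1 sets out the model. Section 2 gives the inference procedure. Section 3 contains the main theorem, and Section 4 specializes it to logit and normal shocks. Proofs are in Appendices A and B, and computation is treated in Appendix C.

## 1. Theoretical framework

### 1.1. Theoretical structural model

There are $J\ge2$ players. Player $j$ has a finite action set $\mathcal A_j$ with at least two elements, and $\mathcal A:=\prod_j\mathcal A_j$. The state $X_t$ lies in a finite set $\mathcal X$.

At date $t$, each player privately observes a shock $U_{jt}\in\mathbb R^{\mathcal A_j}$. Shocks are independent across players and of the past. Their laws $Q_j$ have mean zero and an everywhere positive density. Players choose $A_t\in\mathcal A$ simultaneously, and $j$ receives $\pi_j(X_t,A_t)+U_{jt}(A_{jt})$. Actions then become public, and $X_{t+1}$ is drawn from $q(\cdot|X_t,A_t)$. The discount factor is $\beta\in(0,1)$. The parameter $\theta\in\Theta$ determines $(\pi,q,Q)$.

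Let $G_j(s):=\mathbb E\max_{a_j}\{s(a_j)+U_{jt}(a_j)\}$. Its gradient gives the choice probabilities. It is a homeomorphism from $\mathbb R^{\mathcal A_j}$ modulo constants onto the fully mixed actions (Hotz and Miller, 1993; Norets and Takahashi, 2013). For $\sigma_j=\nabla G_j(s)$, define
$$\psi_j(a_j;\sigma_j):=G_j(s)-s(a_j),\qquad \Omega_j(\sigma_j):=\sum_{a_j}\sigma_j(a_j)\psi_j(a_j;\sigma_j).$$
Convexity of $G_j$ gives
$$\Omega_j(\sigma_j)\le\sum_{a_j}\sigma_j(a_j)\psi_j(a_j;\sigma_j'),\quad\text{strictly if }\sigma_j'\neq\sigma_j.\tag{1.1}$$
Thus $\Omega_j$ is strictly concave with gradient $\psi_j$, and $0<\Omega_j\le G_j(0)$. The expected flow payoff, including the shock, is
$$u_j(x,\sigma):=\pi_j(x,\sigma)+\Omega_j(\sigma_j).$$
With *logit* shocks, meaning independent centered standard Gumbel coordinates, $\psi_j(a_j;\sigma_j)=-\log\sigma_j(a_j)$ and $\Omega_j$ is entropy.

The econometrician observes $Y_t:=(X_t,A_t)$ for $t\le n$. Write $H_t:=(Y_1,\dots,Y_{t-1},X_t)$ for the observed history. The players' public information $\mathcal F_t$ contains $H_t$ and may also contain payoff-irrelevant signals, which we call sunspots.

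**Definition 1 (Structural model).** An *equilibrium* consists of a filtration $(\mathcal F_t)$ and adapted processes $H_t$, $\sigma_t$ and $v_t$, where $\sigma_t$ is a profile and $v_t\in\mathbb R^J$ is uniformly bounded, such that:

1. *Play:* $\mathbb P(A_t=a,X_{t+1}=x'\mid\mathcal F_t)=\sigma_t(a)\,q(x'|X_t,a)$.
2. *Optimality:* for all $j$ and $a_j$,
$$v_{jt}=\pi_j(X_t,a_j,\sigma_{-j,t})+\psi_j(a_j;\sigma_{jt})+\beta\,\mathbb E[v_{j,t+1}\mid\mathcal F_t,A_{jt}=a_j].$$

We denote by $\mathcal P^{(n)}_{\theta,\beta}$ the set of equilibrium laws of $(Y_1,\dots,Y_n)$. The law of $X_1$ is unrestricted.

Condition 2 is the Bellman equation together with optimal choice. By the one-shot deviation principle, Definition 1 describes the perfect public equilibria with public randomization. Selection may depend on the entire public history. Unlike in Li and Henry (2022), it cannot anticipate the shocks, since these are private.

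### 1.2. Examples

**Example 1 (Dynamic entry and exit).** In Aguirregabiria and Mira (2007), firms decide each period whether to operate. The state consists of exogenous demand and last period's decisions. Definition 1 adds market-sharing agreements, entry wars and equilibrium switching to that model.

**Example 2 (Repeated entry).** Our running example has two firms, one state, actions in $\{0,1\}$, logit shocks, and
$$\pi_j(a)=a_j(\theta_1-\theta_2a_{-j}),\qquad\theta_2>0.$$
In the data, all entry decisions are independent fair coin flips. Put $\vartheta:=\theta_1-\theta_2/2$. An analyst who assumes Markov perfect play concludes that $\vartheta=0$.

### 1.3. Target of inference

Let $\mu$ be the law of the observed process, with marginals $\mu^{(n)}$. We test $\mu^{(n)}\in\mathcal P^{(n)}_{\theta,\beta}$. A possibly randomized test is *valid* if it rejects with probability at most $\alpha$ under every law in $\mathcal P^{(n)}_{\theta,\beta}$. We fix $\alpha\in(0,1/2)$. The sharp identified set is
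$$\Theta_I(\beta):=\{\theta:\ \mu^{(n)}\in\mathcal P^{(n)}_{\theta,\beta}\text{ for all }n\}.$$

## 2. Finite-sample inference

### 2.1. Test statistic and critical values

For each $L\le n$, cut the sample into $\lfloor n/L\rfloor$ consecutive blocks of length $L$. Summarize a block by its indicator and its discounted frequencies:
$$g_L(y_1,\dots,y_L):=\Big(\mathbf 1_{(y_1,\dots,y_L)},\ (1-\beta)\sum_{t\le L}\beta^{t-1}\mathbf 1_{y_t}\Big).$$
Let $\hat g_{n,L}$ be the average of $g_L$ over the blocks, and define
$$T_{n,L}(\theta):=\inf_{P\in\mathcal P^{(L)}_{\theta,\beta}}\|\hat g_{n,L}-\mathbb E_Pg_L\|,\qquad c_{n,L}:=\sqrt{\frac{8\log(2/\alpha_L)}{\lfloor n/L\rfloor}}.$$
With $L_\beta:=\lceil1/(1-\beta)\rceil$, the levels are
$$\alpha_L:=\frac\alpha2\Big(\frac1{L(L+1)}+\sum_{k\ge1}\frac{1\{L=kL_\beta\}}{k(k+1)}\Big),$$
which sum to $\alpha$. The test rejects $\theta$ if $T_{n,L}(\theta)>c_{n,L}$ for some $L\le n$. The confidence region $CR_n$ consists of the values not rejected.

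### 2.2. Validity and maximal consistency

**Theorem 1 (Validity).** *For all $\theta,\beta,n$ and all $P\in\mathcal P^{(n)}_{\theta,\beta}$, we have $P(\theta\in CR_n)\ge1-\alpha$.*

No stationarity or mixing is needed. The continuation of an equilibrium after any observed history is again an equilibrium, so the statistic is dominated by the norm of a martingale.

**Theorem 2 (Maximal consistency).** *Let $\mu$ be stationary.*

*(i) If $\mu$ is ergodic and $\theta\notin\Theta_I(\beta)$, then almost surely $\theta\notin CR_n$ for all large $n$.*

*(ii) If some sequence of valid tests rejects $\theta$ with $\mu$-probability tending to one, then $\mu(\theta\notin CR_n)\to1$.*

Theorem 2 says neither what the identified set is nor how long rejection takes. We now turn to both questions.

## 3. Sharp identification and power

### 3.1. Markov data

Fix $\theta$. The first assumption concerns the law of the observables. Equilibria remain unrestricted.

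**Assumption 1.** The law $\mu$ is stationary, with
$$\mu(A_t=a,X_{t+1}=x'\mid H_t)=p(a|X_t)\,q(x'|X_t,a)$$
for some strictly positive $p$. The chain $(X_t)$ is irreducible and aperiodic.

We say that $p$ is a *product* if $p(a|x)=\prod_jp_j(a_j|x)$. This is the form that a single Markov perfect equilibrium produces. We also allow correlated actions.

**Assumption 2.** There is a function $\Gamma\ge0$ on $\mathcal X^2$, zero on the diagonal, with the following property. For all $x\ne\tilde x$ and all $a$, some coupling $(X',\tilde X')$ of $q(\cdot|x,a)$ and $q(\cdot|\tilde x,a)$ satisfies $\mathbb E\,\Gamma(X',\tilde X')\le\Gamma(x,\tilde x)-1$.

Assumption 2 says that the initial state is forgotten when the same actions are taken. It is vacuous in Example 2. It holds in Example 1 with irreducible aperiodic demand: off the diagonal, take $\Gamma$ to be one plus the expected meeting time of two independent demand chains. It is preserved when finitely many lags are added to the state, so higher-order Markov data are covered by enlarging $\mathcal X$.

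Observed play may average over profiles selected by sunspots. The long-run payoffs consistent with the data form the bounded convex set
$$\mathcal V:=\Big\{\sum_x\mu(X_1=x)\,\mathbb E\,u(x,\sigma^x)\Big\},$$
where each $\sigma^x$ ranges over finitely supported random profiles with $\mathbb E\sigma^x(a)=p(a|x)$ for all $a$. For thresholds $w\in\mathbb R^J$, define the margin
$$\Delta(w):=\sup_{\bar v\in\mathcal V}\ \min_j\,(\bar v_j-w_j).$$
If $p$ is a product, concavity of $\Omega_j$ shows that the supremum is attained at $\bar v=\mathbb E_\mu u(X_1,p(\cdot|X_1))$.

### 3.2. The concealed minmax

**Definition 2.** For $F\in\mathbb R^{\mathcal A}$ and $0<\lambda<\infty$, let $M^\lambda_{j,x}(F)$ be the infimum of the numbers $k$ for which some finitely supported random pair $(\sigma,d)$, with $\sigma$ a profile and $d\in\mathbb R^{\mathcal A}$, satisfies
$$F(a_j,\sigma_{-j})+\psi_j(a_j;\sigma_j)+d(a_j,\sigma_{-j})=k\quad\text{for all }a_j,\tag{3.1}$$
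$$\mathbb E\big[\sigma(a)e^{-\lambda d(a)}\big]\le p(a|x)\quad\text{for all }a.\tag{3.2}$$
For $\lambda=\infty$, set $M^\infty_{j,x}(F):=\inf_\sigma G_j(F(\cdot,\sigma_{-j}))$.

Here $d(a)$ is a change in player $j$'s continuation value. Condition (3.1) makes $\sigma_j$ optimal and holds the player to $k$. Condition (3.2) requires severe punishments to be rare relative to each observed action profile.

Let $W^\lambda_j$ be the unique solution of
$$W^\lambda_j(x)=M^\lambda_{j,x}\big(\pi_j(x,\cdot)+\beta\,qW^\lambda_j(x,\cdot)\big).$$
Lemma 3 shows that it exists and that, under Assumption 2, $(1-\beta)W_j^\lambda$ converges to a constant $w^\lambda_j$ as $\beta\to1$. The number $w_j^\infty$ is the ordinary long-run minmax. The *concealed minmax* is
$$w^*_j:=\sup_{0<\lambda\le\infty}w^\lambda_j.$$

The first result holds at every discount factor.

**Theorem 3 (Limits on concealed punishment).** *Under Assumption 1, every equilibrium that generates $\mu$ satisfies*
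$$\mathbb E\big[e^{-\lambda v_{jt}}\mid H_t\big]\le e^{-\lambda W_j^\lambda(X_t)}\qquad\text{for all }j,\ t\text{ and }0<\lambda<\infty.$$
*If $p$ is a product and $\theta\in\Theta_I(\beta)$, then $V_j\ge W^\lambda_j$ for all $j$ and $\lambda\in(0,\infty]$, where*
$$V_j(x):=\mathbb E_\mu\Big[\sum_{t\ge1}\beta^{t-1}u_j(X_t,p(\cdot|X_t))\,\Big|\,X_1=x\Big].$$

The function $V_j$ is the value that two-step estimators already compute from choice probabilities.

### 3.3. Main result

**Theorem 4 (Three regimes).** *Under Assumptions 1 and 2, there are $c,C>0$ and $\beta_0<1$, depending on $(\theta,p,\alpha)$, such that the following holds for all $\beta\in(\beta_0,1)$.*

*(a) If $\Delta(w^\infty)<0$, then $\mu(\theta\notin CR_n)\ge1-\alpha$ for all $n\ge C/(1-\beta)$.*

*(b) If $\Delta(w^*)<0<\Delta(w^\infty)$, then $\mu(\theta\notin CR_n)\ge1-\alpha$ for all $n\ge e^{C/(1-\beta)}$. Conversely, every valid test has power at most*
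$$\alpha+n\,e^{-c/(1-\beta)},$$
*and $\mu^{(n)}\in\mathcal P^{(n)}_{\theta,\beta}$ for all $n\le c/(1-\beta)$.*

*(c) If $\Delta(w^*)>0$, then some equilibrium generates exactly $\mu$. No valid test has power above $\alpha$ at any sample size.*

Among parameter values satisfying the two assumptions, it follows that
$$\{\theta:\Delta(w^*)>0\}\subseteq\liminf_{\beta\to1}\Theta_I(\beta)\subseteq\limsup_{\beta\to1}\Theta_I(\beta)\subseteq\{\theta:\Delta(w^*)\ge0\},$$
where the limits are set-theoretic. When $p$ is a product, the limiting identified set is thus described by one inequality per player. Part (b) also matters for panels. If each market is observed for at most $c/(1-\beta)$ periods, no number of independent markets refutes a value in that regime.

The hardest part is (c), and its idea is as follows. Sunspots can lower a player's payoff without changing observed frequencies, because they make actions less responsive to shocks. We use this invisible instrument to pull promised payoffs toward a target. It cannot keep them bounded with certainty, so visible rewards and punishments are needed far from the target.

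If $\Delta(w^\infty)>0$, these visible episodes can be made exponentially rare, which gives the lower bound in (b). If $\Delta(w^*)>0$, they can be made rare *conditionally on every observed history*. Their effect on the data can then be cancelled exactly, by a small opposite distortion of play when promised payoffs are near the target.

## 4. Refinements

### 4.1. Logit and normal shocks

**Proposition 1.** *Suppose Assumptions 1 and 2 hold.*

*(i) With normal shocks, $\Delta(w^*)$ has the same sign as $\Delta(w^\infty)$.*

*(ii) With logit shocks, $\Delta(w^*)$ has the same sign as $\Delta(w^1)$. Moreover,*
$$M^1_{j,x}(F)\ \ge\ \min_\rho\max_{a_j}\sum_{a_{-j}}\rho(a_{-j})\Big[F(a)+\log\frac{\rho(a_{-j})}{p(a|x)}\Big],\tag{4.1}$$
*where $\rho$ ranges over distributions on $\mathcal A_{-j}$. Equality holds if $J=2$.*

With normal shocks, regime (b) is therefore empty, and the limiting identified set is given by individual rationality. With logit shocks and product $p$, the right side of (4.1) is a minmax in which rivals pay $\mathrm{KL}(\rho\|p_{-j})$ for departing from their observed behavior, as in the multiplier problems of Hansen and Sargent (2001). By the minimax theorem and the Gibbs variational formula, it equals
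$$\max_\tau\Big\{-\sum_{a_j}\tau(a_j)\log p_j(a_j|x)-\log\sum_{a_{-j}}p_{-j}(a_{-j}|x)\,e^{-F(\tau,a_{-j})}\Big\},\tag{4.2}$$
where $\tau$ ranges over distributions on $\mathcal A_j$.

**Example 2 continued.** Here $\bar v_j=\log2+\vartheta/2$ and $w_j^\infty=\log(1+e^{\vartheta-\theta_2/2})$. Formula (4.2) gives
$$w_j^1=\log2+\max_{0\le\tau\le1}\{\tau\vartheta-\log\cosh(\tau\theta_2/2)\}.$$
Since $\log\cosh(\tau z)\ge\tau^2\log\cosh z\ge(2\tau-1)\log\cosh z$, only $\tau=0$ and $\tau=1$ matter for the inequality $\bar v_j\ge w^1_j$. Put $s:=(1-e^{-\theta_2/2})^{1/2}$. Up to endpoints, the values that survive as $\beta\to1$ are the following.

| Equilibria and sample | Surviving values of $\vartheta$ | At $\theta_2=1/2$ |
|---|---|---|
| Markov perfect, unlimited data | $\{0\}$ | $\{0\}$ |
| Unrestricted, unlimited data | $[0,\ 2\log\cosh(\theta_2/2)]$ | $[0,\ 0.062]$ |
| Unrestricted, $\log n\ll\frac1{1-\beta}\ll n$ | $[-2\log(1+s),\ -2\log(1-s)]$ | $[-0.77,\ 1.27]$ |

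By Theorem 3, the middle interval contains the identified set at every $\beta$.

### 4.2. Robustness of Markov estimating equations

Suppose shocks are logit and $p$ is a product. Put $F_j:=\pi_j+\beta\,qV_j$. Markov perfect equilibrium requires the residuals
$$R_j(x,a_j):=F_j(x,a_j,p_{-j}(\cdot|x))-\log p_j(a_j|x)-V_j(x)$$
to vanish. Measure the strength of strategic interaction by
$$r_j:=\max_{x,a_j,a_{-j},a'_{-j}}|F_j(x,a_j,a_{-j})-F_j(x,a_j,a'_{-j})|.$$

**Corollary 1.** *In this setting, under Assumptions 1 and 2, every $\beta\in(0,1)$ and $\theta\in\Theta_I(\beta)$ satisfy*
$$\max_{x,a_j}|R_j(x,a_j)|\le C\,r_j^2,$$
*where $C$ depends only on $p$, $q$ and a bound on $|\pi_j|$.*

Strategic effects enter the estimating equations at order $r_j$. If the data have the form of Markov perfect play, all unobserved collusion and switching together can move these equations only at order $r_j^2$, however patient the players are.

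## Discussion

With logit shocks and weak interaction, the Markov assumption adds little to identification in the population. With patient players it adds a great deal in finite samples, since the restrictions that replace it are detected only through exponentially rare events. Maximal consistency alone does not reveal this gap. Logit and normal shocks, often treated as interchangeable, also lead to very different identified sets once selection is unrestricted.

The results have limits. Sharpness is proved for Markov data, pointwise in $\theta$ as $\beta\to1$, and zero margins are not classified. The critical values are conservative, whereas those of Li and Henry (2022) are exact. The model excludes persistent private shocks and private correlating signals. The best exponent in regime (b) remains open.

## Appendix A. Proofs of results in the main text

The lemmas used here are stated and proved in Appendix B.

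### Proof of Theorem 1

Fix $L$ and let $m=\lfloor n/L\rfloor$. By Lemma 1(iii), the conditional law $P_i$ of block $i$ given earlier blocks belongs to $\mathcal P^{(L)}_{\theta,\beta}$, and so does the average of the $P_i$. Hence
$$mT_{n,L}\le\Big\|\sum_{i\le m}\big(g_L(\text{block }i)-\mathbb E_{P_i}g_L\big)\Big\|.$$
The summands are martingale differences of norm at most $2$. By Pinelis (1994, Theorem 3.5), a Hilbert-space martingale with $m$ increments of norm at most $b$ has norm at least $r$ with probability at most $2e^{-r^2/(2mb^2)}$. Thus $P(T_{n,L}>c_{n,L})\le\alpha_L$. Sum over $L$. ∎

### Proof of Theorem 2

(i) Choose $\ell$ with $\mu^{(\ell)}\notin\mathcal P^{(\ell)}_{\theta,\beta}$. This set is convex and compact (Lemma 1 and Appendix C). So there are a function $f$ of $\ell$ observations, with $|f|\le1$, and $\gamma>0$ such that
$$\mathbb E_\mu f\ge\bar f+2\gamma,\qquad\bar f:=\sup_{P\in\mathcal P^{(\ell)}_{\theta,\beta}}\mathbb E_Pf.$$
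Let $f_L$ be the average of $f$ over the $L-\ell+1$ windows in a block of length $L$. By Lemma 1(iii), $\mathbb E_Pf_L\le\bar f$ for all $P\in\mathcal P^{(L)}_{\theta,\beta}$.

The average of $f_L$ over sample blocks differs from the average of $f$ over all sample windows by at most $2\ell/L+o(1)$. For $L$ large, the ergodic theorem therefore gives $\liminf_nT_{n,L}\ge\gamma/\|f_L\|>0$ almost surely. Since $c_{n,L}\to0$, the claim follows.

(ii) We adapt the proof of Theorem 3 in Li and Henry (2022), replacing de Finetti's representation by the ergodic decomposition. Let $\kappa$ be the mass of the ergodic components all of whose marginals are equilibrium laws. Every valid test has power at most $1-(1-\alpha)\kappa$, so $\kappa=0$. Apply (i) to each remaining component and use dominated convergence. ∎

### Proof of Theorem 3

The first claim is Lemma 4 with $\delta=0$ and $L\to\infty$.

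For the second, let $f_j(x,a):=\pi_j(x,a)+\psi_j(a_j;p_j(\cdot|x))$. By (1.1), $u_j(x,\sigma)\le f_j(x,\sigma)$, with equality at $\sigma=p(\cdot|x)$. Take an equilibrium that generates $\mu^{(L)}$. Lemma 1(ii) gives
$$\mathbb E[v_{j1}\mid X_1=x]\le V_j(x)+C\beta^L/(1-\beta).$$
Lemma 4 and Jensen's inequality, or Lemma 1(i) if $\lambda=\infty$, bound the left side below by $W_j^\lambda(x)-C\beta^L/(1-\beta)$. Let $L\to\infty$. ∎

### Proof of Theorem 4

#### Step 1: rejection in (a) and (b)

Since $\mathcal V$ is convex, the minimax theorem gives probability weights $\omega$ on players, and values $\lambda(j)\in(0,\infty]$, such that
$$\gamma:=\sum_j\omega_jw_j^{\lambda(j)}-\bar f>0,\qquad\bar f:=\sup_{\bar v\in\mathcal V}\omega\cdot\bar v.$$
In case (a), we take every $\lambda(j)=\infty$.

For each $x$, the function $\nu\mapsto\sup\{\mathbb E\,\omega\cdot u(x,\sigma):\mathbb E\sigma(\cdot)=\nu\}$ is concave and bounded on the positive distributions on $\mathcal A$. Its supporting hyperplanes at $p(\cdot|x)$ give a function $f(x,a)$ with $\omega\cdot u(x,\sigma)\le f(x,\sigma)$ for all $\sigma$, and $\mathbb E_\mu f(Y_1)=\bar f$.

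Let $L=kL_\beta$, so that $\beta^L\le e^{-k}$. Take any equilibrium, with law $P$, and put $\epsilon:=\|\mathbb E_Pg_L-\mathbb E_\mu g_L\|$. Lemma 1(ii) and the second component of $g_L$ give
$$(1-\beta)\,\mathbb E\,\omega\cdot v_1\le\bar f+C(\epsilon+e^{-k}).\tag{A.1}$$

In case (a), Lemmas 1(i) and 3 bound the left side below by $\bar f+\gamma-C(1-\beta)$. For a large fixed $k$ and $\beta$ near one, this forces $\epsilon\ge c$.

In case (b), choose $c_0\in(0,1)$ so that every path in the support of $\mu^{(L)}$ has probability at least $c_0^L$. This support contains that of $P^{(L)}$. Suppose $\epsilon\le\delta c_0^L$ with $\delta\le1/2$. Then $P^{(L)}/\mu^{(L)}\in[1-\delta,1+\delta]$, and so $P(A_t=a|H_t)\le e^{C\delta}p(a|X_t)$ for $t\le L$. By Lemmas 1, 3 and 4, the left side of (A.1) is at least
$$\bar f+\gamma-C(\delta+e^{-k}+1-\beta).$$
This is a contradiction for small fixed $\delta$, large fixed $k$ and $\beta$ near one. Hence $\epsilon\ge e^{-C/(1-\beta)}$.

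Under Assumption 1, the chain mixes geometrically, so $\mathbb E_\mu\|\hat g_{n,L}-\mathbb E_\mu g_L\|^2\le C/\lfloor n/L\rfloor$ uniformly in $L$. Also $\alpha_L\ge\alpha/(2k(k+1))$. Let $\underline\epsilon$ be the lower bound just obtained. By Chebyshev's inequality, the test rejects with probability at least $1-\alpha$ once $\lfloor n/L\rfloor\ge C/\underline\epsilon^2$. This proves both rejection claims.

#### Step 2: building equilibria from plans

Choose $\bar v\in\mathcal V$ with $\bar v>w^\infty$ in case (b) and $\bar v>w^*$ in case (c). Let $\hat v$ be the target payoff supplied by Lemma 5.

A *plan* at state $x$ is a finitely supported random triple $(\sigma,D,k)$, with $D:\mathcal A\times\mathcal X\to\mathbb R^J$, $k\in\mathbb R^J$ and $\mathbb Ek=0$, such that for all $j$ and $a_j$,
$$\pi_j(x,a_j,\sigma_{-j})+\psi_j(a_j;\sigma_j)+\sum_{a_{-j},x'}\sigma_{-j}(a_{-j})q(x'|x,a)D_j(a,x')=\hat v_j+k_j.\tag{A.2}$$
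Suppose that at each date a plan is chosen on the basis of public information, and its realization is then drawn publicly. Set $z_1=0$ and
$$z_{t+1}=\frac{z_t+D_t(A_t,X_{t+1})}{\beta},\qquad v_t=\frac{\hat v}{1-\beta}+z_t+k_t.$$
Then (A.2) and $\mathbb Ek_{t+1}=0$ give condition 2 of Definition 1. We obtain an equilibrium provided $z_t$ and $k_t$ are bounded. We always draw $X_1$ from its law under $\mu$.

A *scheme* consists of a function $b:\mathcal X\to\mathbb R^J$ and one plan for each state, of the form $D(a,x')=b(x')-b(x)+d(a)$. For a unit vector $\xi$ or a vector $\kappa\ne0$, Lemma 5 supplies schemes of the following types. Each condition holds for all $x$ and $a$.

* Type I: $\mathbb E\sigma(a)=p(a|x)$ and $\mathbb E[\sigma(a)\,\xi\cdot d(a)]<0$.
* Type II: $\xi\cdot d(a)<0$ surely.
* Type III, in case (c) only: $\mathbb E[\sigma(a)e^{\kappa\cdot d(a)}]<p(a|x)$.

For a fixed scheme, these conditions are open in $\xi$ or $\kappa$. By compactness, finitely many schemes of types I and II serve all unit vectors with a uniform margin.

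A Taylor expansion shows that the type I schemes satisfy the type III inequality at $\kappa=\lambda_0\xi$, for a small $\lambda_0\in(0,1)$. The type II schemes satisfy it at $\kappa=\lambda_1\xi$, for a large $\lambda_1>1$. In case (c), finitely many further schemes cover the annulus $\lambda_0\le\|\kappa\|\le\lambda_1$.

We can therefore assign to each relevant $\kappa$ a scheme from a finite family, such that
$$\mathbb E[\sigma(a)e^{\kappa\cdot d(a)}]\le\gamma_0\,p(a|x)$$
for a common $\gamma_0<1$. The scheme is of type I if $\|\kappa\|=\lambda_0$ and of type II if $\|\kappa\|=\lambda_1$. Case (b) uses only these two spheres.

Run the scheme assigned to $\kappa$ for a block of $N$ periods from state $x$, with a fresh draw each period. Let $y=(a_1,x_2,\dots,a_N,x_{N+1})$ denote an observed path, and $\mu_x(y)$ its probability under $\mu$ given $x$. Let $S$ be the sum of the $D_t$ in the block. The terms in $b$ telescope, so $\mathbb E[1\{y\}e^{\kappa\cdot S}]\le C\gamma_0^N\mu_x(y)$. Fix $N$ so large that
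$$\mathbb E[1\{y\}e^{\kappa\cdot S}]\le\mu_x(y)/12,\qquad\text{and}\qquad\kappa\cdot S\le-2\|\kappa\|\ \text{ surely if }\|\kappa\|=\lambda_1.\tag{A.3}$$
When $\|\kappa\|=\lambda_0$, the block has law exactly $\mu_x$.

We also need *correcting blocks*. Let $\nu$ be a law on blocks whose state transitions follow $q$, with $\mu_x/2\le\nu\le2\mu_x$. Its conditional action probabilities are at least $p/4$. All such action distributions are mixtures of one fixed finite set of nearly pure profiles. Using these mixtures, with $k=0$ and $D_j=\hat v_j-\pi_j(x,a)-\psi_j(a_j;\sigma_j)$, gives plans that generate $\nu$.

Let $K\ge1$ bound $\sum_t\|D_t\|$ over all scheme blocks and correcting blocks. Nothing so far depends on $\beta$.

#### Step 3: a drift inequality

Put $R_0:=4\lambda_1K^2$. Let $R\ge R_0$ and $\beta$ satisfy
$$(\beta^{-N}-1)(3R+K)\le1/(2\lambda_1).\tag{A.4}$$
If a block starts at $z$ with $\|z\|\le3R$, it ends at a point $z'$ with $\|z'-z-S\|\le1/(2\lambda_1)$. In particular, $\|z'-z\|\le K+1$.

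Let $s(r)$ equal $\lambda_0$ on $[0,R]$, equal $\lambda_1$ on $[2R,\infty)$, and be linear in between. Define
$$\ell(z):=\int_0^{\|z\|}s(r)\,dr,\qquad\Phi:=e^\ell.$$
The function $\ell$ is $\lambda_1$-Lipschitz. Away from zero its gradient is locally Lipschitz, with derivative of norm at most $2\lambda_1/\|z\|$. For $R_0\le\|z\|\le3R$, this gives
$$\ell(z')\le\ell(z)+\nabla\ell(z)\cdot S+\frac{2\lambda_1K^2}{\|z\|}+\frac12\le\ell(z)+\nabla\ell(z)\cdot S+1.$$

The *standard block* at $z$ uses the scheme assigned to $\kappa=\nabla\ell(z)$, or any type I scheme if $z=0$. Put $C_0:=e^{\lambda_1(R_0+K+1)}$, which bounds $\Phi(z')$ when $\|z\|<R_0$. By (A.3), the standard block satisfies
$$\mathbb E[1\{y\}\Phi(z')]\le\mu_x(y)\big(\Phi(z)/4+C_0\big)\quad\text{for all }y.\tag{A.5}$$
The constant $C_0$ does not depend on $R$. For $\|z\|\le R$, the standard block has law $\mu_x$.

Finally, suppose $R\le\|z\|\le3R$ and the scheme assigned to $\lambda_1z/\|z\|$ is used. By (A.3),
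$$\|z+S\|^2\le\|z\|^2-4\|z\|+K^2\le(\|z\|-1)^2,$$
and hence
$$\|z'\|\le\|z\|.\tag{A.6}$$

#### Step 4: the lower bound in (b)

Take $R=c_1/(1-\beta)$ with $c_1$ small, so that $R\ge R_0$ and (A.4) hold for $\beta$ near one. Use the standard block if $\|z\|\le R$, and the scheme assigned to $\lambda_1z/\|z\|$ otherwise. By (A.6), every block starts with $\|z\|\le3R$, so this is an equilibrium.

Let $z^{(i)}$ be the starting point of block $i$, and let $\tau$ be the first $i$ with $\|z^{(i)}\|>R$. Summing (A.5) over $y$ and using induction gives $\mathbb E[\Phi(z^{(i)})1\{\tau\ge i\}]\le2C_0$. Therefore $\mathbb P(\tau=i)\le2C_0e^{-\lambda_0R}$.

Each block before $\tau$ has conditional law $\mu_x$ given the entire past. The observed process can thus be coupled with one of law $\mu$ until block $\tau$. The total variation distance between the laws of the first $n$ observations is at most
$$\mathbb P(\tau\le n)\le2C_0\,n\,e^{-\lambda_0R}.$$
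It is zero if $n\le R/(K+1)$. Both remaining claims in (b) follow.

#### Step 5: exact replication in (c)

Choose $\epsilon\in(0,1)$ with $2\epsilon e^{\lambda_1(K+1)}\le1/4$. Let $\underline\mu$ be the smallest positive value of $\mu_x(y)$. Fix $R\ge R_0$ with $2C_0e^{-\lambda_0R}\le\epsilon\underline\mu/4$. Then take any $\beta$ satisfying (A.4).

We construct play block by block, maintaining three properties at the start of each block:

* the observed history $H$ has its law under $\mu$;
* $\|z\|\le3R$;
* $\mathbb E[\Phi(z)\mid H]\le2C_0$.

They hold initially. Fix an observed history $H$ ending in state $x$. If $\|z\|>R$, use the standard block. Put
$$\chi:=\mathbb P(\|z\|>R\mid H),\qquad\nu^{\rm out}(y):=\mathbb P(\|z\|>R,\ y\mid H).$$
Markov's inequality gives $\chi\le\epsilon\underline\mu/4$. Define
$$\nu:=\mu_x+\frac{\chi\mu_x-\nu^{\rm out}}{\epsilon(1-\chi)}.$$
This has total mass one. Its transitions follow $q$, since that is a linear condition met by both $\mu_x$ and $\nu^{\rm out}$. It lies between $\mu_x/2$ and $2\mu_x$, because $\nu^{\rm out}\ll\mu_x$ and $|\chi\mu_x(y)-\nu^{\rm out}(y)|\le\chi$.

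If $\|z\|\le R$, use the correcting block for $\nu$ with probability $\epsilon$, and the standard block otherwise. The law of the block given $H$ is then
$$\nu^{\rm out}+(1-\chi)\big[(1-\epsilon)\mu_x+\epsilon\nu\big]=\mu_x.$$
This preserves the first property. The second follows from (A.6) if $\|z\|\ge2R$, and from $\|z'-z\|\le K+1\le R$ otherwise.

For the third, the correcting block contributes at most $2\epsilon e^{\lambda_1(K+1)}\mu_x(y)\Phi(z)\le\mu_x(y)\Phi(z)/4$ to $\mathbb E[1\{y\}\Phi(z')]$. Together with (A.5), this gives
$$\mathbb E[1\{y\}\Phi(z')\mid H]\le\mu_x(y)\Big(\tfrac12\mathbb E[\Phi(z)\mid H]+C_0\Big)\le2C_0\,\mu_x(y).$$
Dividing by $\mathbb P(y|H)=\mu_x(y)$ completes the induction. The processes $z_t$ and $k_t$ are bounded, so we have an equilibrium with observed law $\mu$. ∎

### Proof of Proposition 1

*Thin tails.* Suppose that $e^{\lambda B}\,\mathbb P(U_{jt}(a_j)-U_{jt}(r)\ge B)\to0$ as $B\to\infty$, for all actions $a_j\ne r$. This holds for every finite $\lambda$ with normal shocks, and for $\lambda<1$ with logit shocks. Put $\sigma^r_j:=\nabla G_j(B\mathbf 1_r)$. Since $G_j(B\mathbf 1_r)-B\to0$,
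$$\sigma_j^r(a_j)\,e^{\lambda\psi_j(a_j;\sigma_j^r)}\to1\{a_j=r\}.$$

Draw a finitely supported profile $\bar\sigma$ with mean $p(\cdot|x)$, draw $r$ from $\bar\sigma_j$, and set $\sigma=(\sigma_j^r,\bar\sigma_{-j})$. For $\epsilon>0$, put
$$k=F(r,\bar\sigma_{-j})+\epsilon,\qquad d(a)=k-F(a_j,\bar\sigma_{-j})-\psi_j(a_j;\sigma_j^r).$$
Then (3.1) holds with random $k$, and the left side of (3.2) tends to $e^{-\lambda\epsilon}p(a|x)$. Lemma 2 gives $M^\lambda_{j,x}(F)\le\sum_ap(a|x)F(a)$. Hence $w_j^\lambda\le\mathbb E_\mu\pi_j(Y_1)$.

Every $\bar v\in\mathcal V$ strictly exceeds this bound, because $\Omega_j>0$. These values of $\lambda$ therefore do not affect the sign of the margin. This proves (i), and disposes of $\lambda<1$ in (ii).

*Logit shocks, $\lambda=1$.* Substitute $m(a):=\sigma(a)e^{-d(a)}$. Conditions (3.1) and (3.2) become
$$\sum_{a_{-j}}\sigma_{-j}(a_{-j})\Big[F(a)+\log\frac{\sigma_{-j}(a_{-j})}{m(a)}\Big]=k\ \text{ for all }a_j,\qquad\mathbb Em\le p(\cdot|x).\tag{A.7}$$
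Take expectations and apply the log-sum inequality with $\rho=\mathbb E\sigma_{-j}$. This gives (4.1).

If $J=2$, take any fully mixed $\rho$ as $\sigma_{-j}$. Let $h(a_j)$ be the sum in (4.1), and put $k=\max h$ and $m(a)=p(a|x)e^{h(a_j)-k}$. Then (A.7) holds. By continuity in $\rho$, equality holds in (4.1).

*Logit shocks, $\lambda>1$.* Take $(\sigma,d,k)$ feasible at $\lambda=1$. Since (A.7) does not involve $\sigma_j$, we may keep $m$ fixed and replace $\sigma_j$ by $\nabla G_j(F(\cdot,\sigma_{-j}))$. With $B:=G_j(F(\cdot,\sigma_{-j}))$, condition (3.1) now reads $d(a_j,\sigma_{-j})=k-B$.

Summing (3.2) and applying Jensen's inequality gives $\mathbb E\,d(\sigma)\ge0$. Thus $M^\infty_{j,x}(F)\le\mathbb EB\le k$. For finite $\lambda>1$, the pair $(\sigma,d/\lambda)$ satisfies (3.2) at $\lambda$. It satisfies (3.1) with random right side $B+(k-B)/\lambda$, whose mean is at most $k$. By Lemma 2, $M^\lambda_{j,x}(F)\le k$.

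Hence $w_j^\lambda\le w^1_j$ for all $\lambda\in[1,\infty]$, which completes (ii). ∎

### Proof of Corollary 1

By Theorem 3, $h:=V_j-W_j^1\ge0$. Let $\bar R(x):=\max_{a_j}R_j(x,a_j)$. The residuals have mean zero under $p_j(\cdot|x)$, so $\bar R\ge0$ and it suffices to bound $\bar R$.

Let $\tau_x$ be the equal mixture of $p_j(\cdot|x)$ and a maximizing action. Define
$$\rho_x(a_{-j})\propto p_{-j}(a_{-j}|x)\exp\{-(\pi_j+\beta qW_j^1)(x,\tau_x,a_{-j})\}.$$
By (4.1), (4.2) and the Gibbs formula,
$$W_j^1(x)\ge-\sum_{a_j}\tau_x(a_j)\log p_j(a_j|x)+F_j(x,\tau_x,\rho_x)+\mathrm{KL}(\rho_x\|p_{-j})-\beta\,qh(x,\tau_x,\rho_x).$$
Hoeffding's lemma gives $F_j(x,\tau_x,\rho_x)+\mathrm{KL}(\rho_x\|p_{-j})\ge F_j(x,\tau_x,p_{-j})-r_j^2/8$. Hence
$$h(x)-\beta\,qh(x,\tau_x,\rho_x)\le r_j^2/8-\bar R(x)/2.$$

Integrate against the invariant law $\nu$ of the chain driven by $(\tau_x,\rho_x)$. The left side becomes $(1-\beta)\sum_x\nu(x)h(x)\ge0$, so $\sum_x\nu(x)\bar R(x)\le r_j^2/4$. By Lemma 3, the oscillation of $W_j^1$ is bounded uniformly in $\beta$. Thus $\tau_x$ and $\rho_x$ are bounded below, and by irreducibility so is $\nu$. ∎

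## Appendix B. Additional results and lemmas

**Lemma 1.** *In every equilibrium:*

*(i) $|v_{jt}|\le C/(1-\beta)$ and $v_{jt}\ge W_j^\infty(X_t)$;*

*(ii) $v_1=\mathbb E[\sum_{t\ge1}\beta^{t-1}u(X_t,\sigma_t)\mid\mathcal F_1]$;*

*(iii) the process from date $t$ on, conditioned on an event in $\mathcal F_t$ of positive probability, is an equilibrium.*

*Moreover, $\mathcal P^{(n)}_{\theta,\beta}$ is convex.*

*Proof.* Condition 2 gives $v_{jt}=G_j(s)$, where
$$s(a_j)=\pi_j(X_t,a_j,\sigma_{-j,t})+\beta\,\mathbb E[v_{j,t+1}\mid\mathcal F_t,A_{jt}=a_j].$$
Hence $\sup|v_j|\le G_j(0)+\max|\pi_j|+\beta\sup|v_j|$. If $\delta$ is the essential supremum of $W_j^\infty(X_t)-v_{jt}$ over all dates, the same identity gives $\delta\le\beta\delta$, so $\delta\le0$.

For (ii), average condition 2 under $\sigma_{jt}$ and iterate. Conditioning as in (iii) preserves both conditions of Definition 1. An initial public lottery gives convexity. ∎

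**Lemma 2.** *Suppose $(\sigma,d,k)$ is a random triple, not necessarily finitely supported, with $d$ and $k$ bounded, that satisfies (3.1) and (3.2). Then*
$$M^\lambda_{j,x}(F)\le-\lambda^{-1}\log\mathbb Ee^{-\lambda k}\le\mathbb Ek.$$

*Proof.* Let $\bar k$ be the middle term. Change the probability measure by the density $e^{-\lambda(k-\bar k)}$, and replace $d$ by $d-k+\bar k$. Then (3.1) holds with the constant $\bar k$, and the left side of (3.2) is unchanged. The mean of a finite-dimensional random vector lies in the convex hull of its values, so the law may be taken finitely supported. The second inequality is Jensen's. ∎

**Lemma 3.** *For each $\lambda\in(0,\infty]$, $W^\lambda_j$ exists, is unique, and is bounded by $C/(1-\beta)$. Under Assumption 2, its oscillation is bounded uniformly in $\beta$, and there are $w_j^\lambda$ and $b^\lambda_j$ with*
$$w^\lambda_j+b^\lambda_j(x)=M^\lambda_{j,x}\big(\pi_j(x,\cdot)+qb^\lambda_j(x,\cdot)\big),\qquad\Big|W^\lambda_j-\frac{w^\lambda_j}{1-\beta}\Big|\le C.$$

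*Proof.* For finite $\lambda$, (3.2) and Jensen's inequality give $\mathbb E\,d(\sigma)\ge0$, so $M^\lambda_{j,x}(F)\ge\min F$. A fixed random profile with mean $p(\cdot|x)$, together with $d\ge0$, gives $M^\lambda_{j,x}(F)\le\max F+C$. The same bounds hold for $\lambda=\infty$.

The map $M^\lambda_{j,x}$ commutes with adding constants. It is monotone, since lowering $F$ can be offset by raising $d$. The operator $\mathcal T$ that defines $W_j^\lambda$ is therefore a monotone $\beta$-contraction. This gives the first claim.

For finite $\lambda$, replacing $d$ by $d+\lambda^{-1}\log p(\cdot|x)$ shows that
$$M^\lambda_{j,x}(F)=M\big(F-\lambda^{-1}\log p(\cdot|x)\big),$$
where $M$ is monotone, commutes with constants and does not depend on $x$. This also holds for $\lambda=\infty$, with $\lambda^{-1}=0$.

Let $B$ be the oscillation of $\pi_j-\lambda^{-1}\log p$. Suppose $W(x)-W(\tilde x)\le B\,\Gamma(x,\tilde x)$ for all pairs. For $x\ne\tilde x$, Assumption 2 gives
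$$\mathcal TW(x)-\mathcal TW(\tilde x)\le B+\beta B\,(\Gamma(x,\tilde x)-1)\le B\,\Gamma(x,\tilde x).$$
The fixed point inherits this bound.

Fix a state $x_0$. Subsequential limits of $(1-\beta)W_j^\lambda(x_0)$ and $W^\lambda_j-W_j^\lambda(x_0)$, as $\beta\to1$, give a solution $(w,b)$ of the displayed equation. For every $\beta$, the functions $w/(1-\beta)+b\pm\max|b|$ are a supersolution and a subsolution of $\mathcal T$. They therefore bracket $W^\lambda_j$. ∎

**Lemma 4.** *Let $0<\lambda<\infty$ and $\delta\ge0$. Suppose an equilibrium satisfies $\mathbb P(A_t=a|H_t)\le e^{\lambda\delta}p(a|X_t)$ for all $a$ and $t\le L$. Then, for $t\le L+1$,*
$$\mathbb E[e^{-\lambda v_{jt}}\mid H_t]\le e^{-\lambda(W_j^\lambda(X_t)-\delta_t)},\qquad\delta_t:=\frac{\delta+C\beta^{L+1-t}}{1-\beta}.$$

*Proof.* Write $W=W_j^\lambda$. The claim at $L+1$ follows from the bounds in Lemmas 1 and 3. Assume it at $t+1$. Condition throughout on a value of $H_t$ ending in $x$. For $q(x'|x,a)>0$, define
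$$Z(a,x'):=\mathbb E[v_{j,t+1}\mid\mathcal F_t,A_t=a,X_{t+1}=x']-W(x')+\delta_{t+1}.$$
Given $A_t=a$, the next state is independent of $\mathcal F_t$. Jensen's inequality and the induction hypothesis thus give
$$\mathbb E\big[\sigma_t(a)e^{-\lambda Z(a,x')}\big]\le\mathbb P(A_t=a).$$

Put $d(a):=\delta+\beta\sum_{x'}q(x'|x,a)Z(a,x')$. By convexity of the exponential,
$$e^{-\lambda d(a)}\le e^{-\lambda\delta}\Big(1-\beta+\beta\sum_{x'}q(x'|x,a)e^{-\lambda Z(a,x')}\Big).$$
Hence $\mathbb E[\sigma_t(a)e^{-\lambda d(a)}]\le e^{-\lambda\delta}\,\mathbb P(A_t=a)\le p(a|x)$, which is (3.2).

Condition 2 of Definition 1 is (3.1), with $F=\pi_j(x,\cdot)+\beta qW(x,\cdot)$ and random right side
$$k=v_{jt}+\delta+\beta\delta_{t+1}=v_{jt}+\delta_t.$$
Since $M^\lambda_{j,x}(F)=W(x)$, Lemma 2 gives the claim at $t$. ∎

**Lemma 5.** *Suppose Assumptions 1 and 2 hold, and let $\bar v\in\mathcal V$ satisfy $\bar v>w^\infty$. For all small $\eta>0$, the target $\hat v_j:=\bar v_j-\eta$ admits schemes of types I and II for every unit vector $\xi$. If $\bar v>w^*$, it also admits a scheme of type III for every $\kappa\neq0$.*

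*Proof.* Given $b$ and $x$, put $F_j(a):=\pi_j(x,a)+qb_j(x,a)-b_j(x)$. Condition (A.2) becomes
$$F_j(a_j,\sigma_{-j})+\psi_j(a_j;\sigma_j)+d_j(a_j,\sigma_{-j})=\hat v_j+k_j.\tag{B.1}$$
Write $\tilde u_j(\sigma):=F_j(\sigma)+\Omega_j(\sigma_j)$, and let $\bar\sigma$ be the random profile at $x$ that defines $\bar v$. Except in the last case below, choose $b$ to solve the Poisson equation of the irreducible chain under $p$, so that $\mathbb E\tilde u(\bar\sigma)=\bar v$ at every state. For type III, write $\kappa=\lambda\xi$ with $\lambda>0$.

*An invisible perturbation.* Draw $\bar\sigma$, then draw $r\in\mathcal A$ from $\bar\sigma$, and set
$$\sigma_j=(1-\epsilon_j)\bar\sigma_j+\epsilon_j\mathbf 1_{r_j}.$$
Then $\mathbb E\sigma(a)=p(a|x)$. If all $\epsilon_j\in(0,1)$, the possible vectors $\sigma(\cdot)$ span $\mathbb R^{\mathcal A}$, because for fixed $\bar\sigma$ they form a tensor product of bases.

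The loss $\mathbb E\Omega_j(\bar\sigma_j)-\mathbb E\Omega_j(\sigma_j)$ is continuous in $\epsilon_j$, zero at zero, and positive otherwise. Take $\eta$ so small that every such loss exceeds $2\eta$ at $\epsilon_j=1/2$. Require also that $\hat v>w^\infty$, and that $\hat v>w^*$ if $\bar v>w^*$. Given $\xi$, choose $\epsilon_j\in(0,1/2)$ to make the loss equal to $\eta-\eta\xi_j/2$. Then
$$\hat v-\mathbb E\tilde u(\sigma)=-\eta\xi/2.\tag{B.2}$$

*Type I.* Use this $\sigma$, with $d_j(a)=\hat v_j+k_j-F_j(a)-\psi_j(a_j;\sigma_j)$, so that (B.1) holds. By the spanning property, $k$ can be chosen as a function of the draw so that
$$\mathbb E[\sigma(a)d(a)]=-p(a|x)\,\eta\xi/2\quad\text{for all }a.$$
Summing over $a$ and using (B.2) gives $\mathbb Ek=0$. The scheme is of type I.

*Types II and III when $\xi$ has at least two nonzero coordinates.* Use the same $\sigma$, with $k=\tilde u(\sigma)-\mathbb E\tilde u(\sigma)$. The function
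$$\zeta_j(a_j):=\tilde u_j(\sigma)-F_j(a_j,\sigma_{-j})-\psi_j(a_j;\sigma_j)$$
has mean zero under $\sigma_j$. For each player $l$, choose a player $i(l)\ne l$ with $\xi_{i(l)}\ne0$, and put
$$d_j(a)=-\frac{\eta\xi_j}2+\zeta_j(a_j)-\sum_{l:\,i(l)=j}\frac{\xi_l}{\xi_j}\,\zeta_l(a_l).$$
The last sum has mean zero under $\sigma_{-j}$, so (B.2) gives (B.1). Also $\xi\cdot d(a)=-\eta/2$ surely. Since $\mathbb E\sigma(a)=p(a|x)$, the scheme is of both types.

In the remaining cases $\xi=\pm\mathbf 1_j$, and only coordinate $j$ matters. For $i\ne j$, take $k_i=0$ and $d_i(a)=\hat v_i-F_i(a)-\psi_i(a_i;\sigma_i)$.

*The case $\xi=\mathbf 1_j$.* Draw $\bar\sigma$, and set $\sigma_{-j}=\bar\sigma_{-j}$, $k_j=\tilde u_j(\bar\sigma)-\bar v_j$ and
$$d_j(a)=\tilde u_j(\bar\sigma)-\eta-F_j(a_j,\bar\sigma_{-j})-\psi_j(a_j;\sigma_j).$$
Then (B.1) holds for any $\sigma_j$. For type II, take $\sigma_j=\nabla G_j(F_j(\cdot,\bar\sigma_{-j}))$. By (1.1),
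$$d_j=\tilde u_j(\bar\sigma)-\eta-G_j(F_j(\cdot,\bar\sigma_{-j}))\le-\eta.$$

For type III, let $\sigma_j$ maximize $\lambda\tilde u_j(\sigma_j,\bar\sigma_{-j})-\mathrm{KL}(\sigma_j\|\bar\sigma_j)$, with $\Omega_j$ extended to the closed simplex as an upper semicontinuous concave function. The maximizer is interior, because entropy has infinite slope at the boundary. The first-order condition says that
$$\log\frac{\sigma_j(a_j)}{\bar\sigma_j(a_j)}+\lambda d_j(a)$$
does not depend on $a_j$. Averaging under $\bar\sigma_j$ and using (1.1) shows that this constant is at most $-\lambda\eta$. Hence $\sigma(a)e^{\lambda d_j(a)}\le e^{-\lambda\eta}\bar\sigma(a)$. Taking expectations gives type III.

*The case $\xi=-\mathbf 1_j$.* Set $k_j=0$. For type II, take $b_j=b_j^\infty$ from Lemma 3. Then $M^\infty_{j,x}(F_j)=w_j^\infty<\hat v_j$. Choose $\sigma_{-j}$ with $G_j(F_j(\cdot,\sigma_{-j}))<\hat v_j$, and set
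$$\sigma_j=\nabla G_j(F_j(\cdot,\sigma_{-j})),\qquad d_j=\hat v_j-G_j(F_j(\cdot,\sigma_{-j}))>0.$$

For type III, take $b_j=b_j^\lambda$. Then $M^\lambda_{j,x}(F_j)=w^\lambda_j<\hat v_j$. Choose $(\sigma,d)$ feasible in Definition 2 with a value $k'<\hat v_j$, and set $d_j=d+\hat v_j-k'$. Then (B.1) holds, and (3.2) becomes the required strict inequality. ∎

## Appendix C. Numerical implementation

The test can be computed without enumerating equilibria. By Lemma 1 and its proof, $s_t:=(X_t,\sigma_t,v_t)$ lies in a fixed compact set on which profiles are fully mixed. Definition 1 says that $\mathbb E[\mathcal R(s_t,A_t,s_{t+1})\mid\mathcal F_t]=0$, where the continuous function $\mathcal R$ has coordinates
$$1\{A_t=a,X_{t+1}=x'\}-\sigma_t(a)q(x'|X_t,a)$$
and
$$1\{A_{jt}=a_j\}\big(v_{jt}-\pi_j(X_t,A_t)-\psi_j(a_j;\sigma_{jt})-\beta v_{j,t+1}\big).$$
We may take the filtration generated by these processes. The conditions then say that $\mathcal R$ is orthogonal to every continuous function of the past, which is preserved under weak limits. Hence $\mathcal P^{(L)}_{\theta,\beta}$ is compact.

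Fix a horizon $T\ge L$ and a finite grid on which rounding $(\sigma,v)$ changes $\mathcal R$ by at most $\epsilon$. Let $I_t:=(Y_1,\dots,Y_{\min(t-1,L)},s_t)$. Take as unknowns the laws of $(I_t,A_t,s_{t+1})$ on the grid, for $t\le T$. Require consecutive laws to agree on $I_{t+1}$, and require $|\mathbb E[\mathcal R\mid I_t]|\le\epsilon$ in each coordinate. These constraints are linear. The implied laws of $(Y_1,\dots,Y_L)$ form a polytope.

Rounding an equilibrium gives a feasible point, so the polytope contains $\mathcal P^{(L)}_{\theta,\beta}$. Conversely, a feasible point defines a Markov chain in $I_t$ that satisfies the equilibrium conditions within $\epsilon$ until date $T$. Every weak limit as $\epsilon\to0$ and $T\to\infty$ is an equilibrium. The polytopes therefore converge to $\mathcal P^{(L)}_{\theta,\beta}$ in Hausdorff distance.

Substituting the polytope in $T_{n,L}$ gives a convex quadratic program. Theorem 1 holds for any $\epsilon$ and $T$, and Theorem 2 holds if $\epsilon\to0$ and $T\to\infty$ with $n$. For fixed $L$, $T$ and grid, the program has size polynomial in the number of states. Its size is exponential in $L$ and in the numbers of players and actions.
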